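\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ol}{\mathcal{O}_{\lambda}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A short proof of the local index theorem]
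{A short proof of the local index theorem for commuting operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a commuting $n$-tuple of bounded operators and let $g$ be a
holomorphic map from its Taylor spectrum to $\cc^n$ such that $g(A)$ is
Fredholm. The local index theorem of Kaad and Nest says that a zero $\la$ of
$g$ contributes $\deg_\la(g)\cdot\Ind(A-\la)$ to the index of $g(A)$.

We give a short proof, in which the operators $g_j(A)$ are removed from a Koszul
complex one at a time by comparing two long exact sequences. About the
functional calculus we use only that it is a homomorphism which respects
intertwining operators.

The proof works on Banach spaces and covers boundary points of the spectrum. At
an isolated zero it also determines the individual local homology groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

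This note concerns the way in which the Fredholm index of a commuting tuple
changes under Taylor's holomorphic functional calculus \cite{Tay:JSC,Tay:ACS}.
Kaad and Nest \cite{KaNe:TRI} split the index of a Fredholm tuple $g(A)$ into
local indices, one for each zero of $g$, and computed these. Our aim is to reach
their formula by a direct induction on the components of $g$.

We first recall the objects involved. Let $A=(A_1,\ldots,A_n)$ be a commuting
tuple of bounded operators on a complex Banach space $X$, and let $H(A,X)$ be
the homology of its Koszul complex. The tuple is \emph{Fredholm} if $H(A,X)$ has
finite dimension, and then
\[
\Ind(A):=-\sum_k(-1)^k\dim_\cc H_k(A,X).
\]
The \emph{Taylor spectrum} $\Sp(A)$ consists of the points $\la\in\cc^n$ with
$H(A-\la,X)\neq 0$. The functional calculus makes $X$ a module over the ring
$\cO(\Sp(A))$ of germs of holomorphic functions near $\Sp(A)$.

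Let $g=(g_1,\ldots,g_m)$ be a tuple in this ring and put
$Z(g):=\{\la\in\Sp(A)\mid g(\la)=0\}$. For $\la\in\Sp(A)$, let $X_\la$ be the
localization of $X$ at the prime ideal $\fp_\la=\{f\mid f(\la)=0\}$. The
\emph{local index} is
\[
\Ind_\la(g(A)):=-\sum_k(-1)^k\dim_\cc H_k(g,X_\la).
\]
Let $\Ol$ be the ring of convergent power series at $\la$. If $m=n$ and $\la$ is
an isolated zero of $g$ in $\cc^n$, the \emph{local degree} is the intersection
multiplicity
\[
\deg_\la(g):=\dim_\cc \Ol/(g_1,\ldots,g_n).
\]
It agrees with the topological degree of $g$ near $\la$, see
\cite[Proposition 2.4]{EiLe:ADG}.

The result to be proved is the following. For Hilbert spaces it is due to Kaad
and Nest, see \cite[Section 8]{KaNe:TRI} and in particular Theorem 8.5 there.

\begin{theorem}\label{t:main}
Assume that $m\geq n$ and that $g(A)$ is Fredholm. Then $Z(g)$ is finite. For
every $\la\in Z(g)$ the tuple $A-\la$ is Fredholm, $H(g,X_\la)$ has finite
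dimension, and
\[
\Ind_\la(g(A))=
\begin{cases}
\deg_\la(g)\cdot\Ind(A-\la)&\text{if $m=n$ and $\la\in\Int(\Sp(A))$,}\\
0&\text{if $m=n$ and $\la\in\partial\Sp(A)$,}\\
0&\text{if $m>n$.}
\end{cases}
\]
\end{theorem}

In the second case $\la$ need not be an isolated zero of $g$ in $\cc^n$, so that
the degree may be undefined. At an isolated zero the formula comes from an
isomorphism.

\begin{theorem}\label{t:iso}
Assume that $m=n$, that $g(A)$ is Fredholm, and that $\la\in Z(g)$ is an
isolated zero of $g$ in $\cc^n$. Let $Q:=\Ol/(g_1,\ldots,g_n)$, and let the
coordinates $z=(z_1,\ldots,z_n)$ act on the dual space $Q^*$ by transposition.
Then there are isomorphisms of vector spaces
\[
H_k(g,X_\la)\cong H_k(A\ot1-1\ot z,\,X\ot Q^*),\qquad k=0,\ldots,n.
\]
\end{theorem}

The method is to interpolate between the two sides. To a finitely generated
$\Ol$-module $N$, with Matlis dual $N^\vee$, we attach the Koszul homology
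$\Phi^j(N)$ of the operators $A\ot1-1\ot z$ and $g_{j+1}(A),\ldots,g_m(A)$ on
the algebraic tensor product $X\ot N^\vee$. Deleting $g_j(A)$ from the list then
has the same effect as dividing $N$ by $g_j$, which gives
\begin{equation}\label{eq:chain}
H_k(g,X_\la)\cong\Phi^0_{k+n}(\Ol)\cong\Phi^1_{k+n-1}\big(\Ol/(g_1)\big)
\cong\cdots\cong\Phi^n_k(Q).
\end{equation}
Each of the $\deg_\la(g)$ composition factors of $Q$ contributes $\Ind(A-\la)$
to the index. When the zero is not isolated, or when $m>n$, one discards the
$g_j$-torsion before dividing, and this does not change the Euler
characteristic.

Let us compare this with earlier work. The global formula for $\Ind(g(A))$ was
obtained with sheaf theory by Eschmeier and Putinar
\cite[Theorem 10.3.13]{EsPu:SDA}, see also \cite{Put:BFI,Lev:FCO}. Kaad and Nest
first treat regular zeroes, with the help of the uniqueness theorem for the
functional calculus. They deduce the global formula from Sard's lemma and
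homotopy invariance, and then apply it to a $2n$-tuple on the completed tensor
product of $X$ with a Bergman space. Another route to the interior case is to
apply a result of Levy \cite[Theorem 2.5 and Corollary 2.7]{Lev:FWS} to the
tuple $(g(A),A)$. That route goes through the spectral mapping theorem, finite
dimensional holomorphic models of Fredholm complexes, coherence of the homology
sheaves, and Serre's formula for Samuel multiplicities. None of these tools is
needed below, with one exception: the stability of the index is used in the last
line of the proof, to see that $\Ind(A-\la)=0$ at a boundary point.

Several ideas are borrowed. Adjoining an auxiliary tuple $B$, and trading $g(A)$
for $g(B)$ by means of two long exact sequences, comes from
\cite[Section 7]{KaNe:TRI}. Proposition \ref{p:start} is a dual form of a
computation in \cite[Theorem 2.5 and Lemma 2.6]{Lev:FWS}. Proposition
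\ref{p:action} is a variant of \cite[Proposition 4.6]{Tay:ACS} and
\cite[Proposition 2.5.9]{EsPu:SDA}; we prove it in full, by an argument of the
kind used for the spectral mapping theorem (cf.\ \cite{Tay:ACS,Mul:TFC}). The
duality is that of Macaulay and Matlis \cite{Mat:IMN}, and the removal of
torsion is a classical device in multiplicity theory (cf.\ \cite{AuBu:CM}). The
simplification comes from letting the auxiliary tuple act on $N^\vee$. This
space is an exact functor of $N$, which permits the induction. It is also a
union of finite dimensional submodules, so no completion is required.

\medskip

Section \ref{s:prelim} lists the standard facts that we use. The groups
$\Phi^j(N)$ are introduced in Section \ref{s:dual}, and the action of the
functional calculus on them is determined in Section \ref{s:action}. Both
theorems are proved in Section \ref{s:local}. In Section \ref{s:appl} we read
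off the global index theorem and the reciprocity formula of \cite{KaNe:TRI}.

\section{Preliminaries}\label{s:prelim}

\subsection{Koszul homology}
\emph{Here $T=(T_1,\ldots,T_r)$ is a commuting tuple of endomorphisms of a
complex vector space $V$. No topology is involved.}

\medskip

We write $K(T,V)$ for the Koszul chain complex $V\ot\Lambda_*\cc^r$ and
$H(T,V)=\bigoplus_kH_k(T,V)$ for its homology, which does not depend on the
order of the $T_i$. We put
\[
\Sp(T,V):=\{\mu\in\cc^r\mid H(T-\mu,V)\neq0\}.
\]
The concatenation of two tuples is written $T\oplus S$, and
$\chi(E):=\sum_k(-1)^k\dim_\cc E_k$ for a graded space $E$ of finite dimension.
For the following facts see \cite[Sections 4.5 and 5.6]{Wei:IHA}.

\begin{enumerate}
\item[(K1)] Each $T_i$ acts as zero on $H(T,V)$. Hence $H(T,V)=0$ if some $T_i$
is bijective.
\item[(K2)] A short exact sequence $0\to V'\to V\to V''\to0$ compatible with the
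tuples induces a long exact sequence in Koszul homology. Hence each of the three
spectra lies in the union of the other two, and the Euler characteristic is
additive.
\item[(K3)] An endomorphism $S$ commuting with $T$ gives a long exact sequence
\[
\cdots\to H_k(T,V)\xrightarrow{S}H_k(T,V)\to H_k(T\oplus S,V)\to
H_{k-1}(T,V)\xrightarrow{S}\cdots.
\]
\item[(K4)] For a commuting tuple $T\oplus S$ there is a natural spectral
sequence with $E^2_{pq}=H_p(T,H_q(S,V))$ which converges to
$H_{p+q}(T\oplus S,V)$.
\end{enumerate}

If $V$ has finite dimension, it is the direct sum of the joint generalized
eigenspaces $V(\mu)$, $\mu\in\cc^r$. It also has an invariant filtration whose
quotients are lines $\cc_\mu$ on which $T$ acts by a point $\mu$ with
$V(\mu)\neq0$.

\subsection{The functional calculus}
\emph{Here $A$ and $B$ are commuting $n$-tuples of bounded operators on Banach
spaces $X$ and $Y$.}

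\medskip

We quote two results from multivariable operator theory.

\begin{theorem}[{\cite[Section 4, in particular Proposition 4.5]{Tay:ACS}}]
\label{t:taylor}
Taylor's calculus $f\mapsto f(A)$ is a unital algebra homomorphism from
$\cO(\Sp(A))$ to the bounded operators on $X$ with $z_i\mapsto A_i$. If
$u:X\to Y$ is bounded and $uA_i=B_iu$ for all $i$, then $uf(A)=f(B)u$ for every
$f$ holomorphic near $\Sp(A)\cup\Sp(B)$.
\end{theorem}

\begin{theorem}[{\cite{Vas:SIC}; for Hilbert spaces \cite[Theorem 3]{Cur:FOD}}]
\label{t:stable}
The set of $\mu\in\cc^n$ for which $A-\mu$ is Fredholm is open, and
$\Ind(A-\mu)$ is locally constant on it. In particular, the index vanishes at
those points of this set which are not interior to $\Sp(A)$.
\end{theorem}

\subsection{Convergent power series}
The ring $\Ol$ is a regular Noetherian local ring of Krull dimension $n$. Its
maximal ideal is $\fm=(z_1-\la_1,\ldots,z_n-\la_n)$, and we regard $\cc$ as the
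module $\Ol/\fm$. \emph{The letter $N$ will always denote a finitely generated
$\Ol$-module.} We need three textbook facts, see
\cite[\S\S 8, 13, 16, 17]{Mats:CRT} and, for the Nullstellensatz,
\cite{GrRe:CAS}.

\begin{enumerate}
\item[(R1)] (Artin--Rees) Given a submodule $N'\subseteq N$ and $r\geq0$, there
is an $s$ with $N'\cap\fm^sN\subseteq\fm^rN'$.
\item[(R2)] If $f\in\fm$ is injective on $N\neq0$, then $N/fN$ has smaller Krull
dimension than $N$. If $N$ has Krull dimension zero, then $\dim_\cc N<\infty$.
In the latter case $N$ is killed by a power of $\fm$ and has a composition
series with $\dim_\cc N$ factors $\cc$.
\item[(R3)] If $\la$ is an isolated common zero of $g_1,\ldots,g_n\in\fm$, then
$\Ol/(g_1,\ldots,g_n)$ has finite dimension and the sequence is regular, that
is, each $g_j$ is injective on $\Ol/(g_1,\ldots,g_{j-1})$. In particular,
$H_k(g,\Ol)=0$ for $k\neq0$.
\end{enumerate}

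\section{Localization by duality}\label{s:dual}

We fix the following data for the rest of the paper.

\medskip
\noindent\emph{$A$ is a commuting $n$-tuple of bounded operators on a Banach
space $X$, and $g:\Sp(A)\to\cc^m$ is a holomorphic map for which $G:=g(A)$ is
Fredholm. In this section $\la$ is an arbitrary point of $\cc^n$. Tensor
products are algebraic and over $\cc$.}
\medskip

\begin{dfn}
The \emph{dual} $N^\vee$ is the space of linear functionals $\phi:N\to\cc$ which
vanish on $\fm^rN$ for some $r$. It is an $\Ol$-module under
$(f\phi)(x):=\phi(fx)$.
\end{dfn}

Thus $N^\vee=N^*$ when $N$ has finite dimension, and in general $N^\vee$ is the
increasing union of the finite dimensional submodules $(N/\fm^rN)^*$.

\begin{lemma}\label{l:exact}
The contravariant functor $N\mapsto N^\vee$ is exact.
\end{lemma}

\begin{proof}
Left exactness is immediate, so we have to extend a given $\phi\in(N')^\vee$
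from a submodule $N'$ to $N$. By (R1), $\phi$ vanishes on $N'\cap\fm^sN$ for
some $s$. It is therefore a functional on a subspace of $N/\fm^sN$, and any
linear extension to $N/\fm^sN$ will do.
\end{proof}

\begin{notation}
Put $D:=(A_1\ot1-1\ot z_1,\ldots,A_n\ot1-1\ot z_n)$ on $X\ot N^\vee$, and
abbreviate $f(A)\ot1$ to $f(A)$. For $j=0,\ldots,m$ define
\[
\Phi^j(N):=H\big(D\oplus(G_{j+1},\ldots,G_m),\,X\ot N^\vee\big).
\]
The component of degree $k\in\mathbb Z$ is written $\Phi^j_k(N)$.
\end{notation}

The operators $f(A)$ act on $\Phi^j(N)$ through the first tensor factor, and
$\Ol$ acts through the second. Note that
\[
\Phi^m(\cc)=H(A-\la,X).
\]
By Lemma \ref{l:exact} and (K2), a short exact sequence $0\to N'\to N\to N''\to0$
induces a long exact sequence
\begin{equation}\label{eq:lesN}
\cdots\to\Phi^j_{k+1}(N')\to\Phi^j_k(N'')\to\Phi^j_k(N)\to\Phi^j_k(N')\to\cdots.
\end{equation}

The next proposition is the starting point of the induction. In it,
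$H(G,X)(\la)$ is the generalized eigenspace for the action of $A$ on the finite
dimensional space $H(G,X)$.

\begin{prop}\label{p:start}
The space $\Phi^0(N)$ has finite dimension, and it vanishes if $H(G,X)(\la)=0$.
Moreover, there are isomorphisms
\[
\Phi^0_{q+n}(\Ol)\cong H_q(G,X)(\la),\qquad q\in\mathbb Z,
\]
which commute with the operators $f(A)$.
\end{prop}

\begin{proof}
By (K4) there is a spectral sequence converging to $\Phi^0(N)$ with
\[
E^2_{pq}=H_p(D,V_q\ot N^\vee),\qquad V_q:=H_q(G,X).
\]
Filter $V_q$ by $A$-invariant subspaces with quotients $\cc_\mu$. On
$\cc_\mu\ot N^\vee$ the tuple $D$ is $\mu-z$. If $\mu\neq\la$, one of its
entries is a unit of $\Ol$, and the homology vanishes. If $\mu=\la$, then Lemma
\ref{l:exact} and the self-duality of the Koszul complex give
\[
H_p(\la-z,N^\vee)\cong H_{n-p}(\la-z,N)^\vee .
\]
This space has finite dimension, because $H_{n-p}(\la-z,N)$ is finitely
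generated and killed by $\fm$. The first two assertions now follow from (K2).

Let $N=\Ol$. By (R3) the displayed space vanishes for $p\neq n$. Hence so does
$E^2_{pq}$, and $\Phi^0_{q+n}(\Ol)\cong E^2_{nq}$, which is the joint kernel of
$D$ on $V_q\ot\Ol^\vee$. This kernel consists of the linear maps
$\phi:\Ol\to V_q$ which vanish on a power of $\fm$ and satisfy
$\phi(z_ih)=A_i\phi(h)$ for all $i$ and $h$. These are exactly the maps
\[
\sum_\alpha c_\alpha(z-\la)^\alpha\longmapsto
\sum_\alpha c_\alpha(A-\la)^\alpha v,\qquad v\in V_q(\la).
\]
So $\phi\mapsto\phi(1)$ identifies the kernel with $V_q(\la)$. Both
identifications are natural, and therefore commute with $f(A)$.
\end{proof}

\section{The action of the functional calculus}\label{s:action}

\noindent\emph{In this section $\la\in\Sp(A)$.}
\medskip

By (K1), $A_i$ and $z_i$ act in the same way on $\Phi^j(N)$. We now pass from
the coordinates to arbitrary holomorphic functions.

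\begin{prop}\label{p:action}
For $f\in\cO(\Sp(A))$, the operator $f(A)$ acts on $\Phi^j(N)$ as multiplication
by the germ of $f$ at $\la$.
\end{prop}

\begin{proof}
Every class in $\Phi^j(N)$ comes from some $\Phi^j(N/\fm^rN)$, so we may assume
that $\fm^rN=0$. Let $(C_k,d_k)$ be the Koszul complex which defines
$\Phi^j(N)$. Each $C_k$ is then a finite direct sum of copies of $X$, the $d_k$
are bounded, and $\Sp(A,C_k)\subseteq\Sp(A)$.

On any $\Ol$-submodule $W\subseteq\Phi^j_k(N)$ we have $A=z$, and so
$\Sp(A,W)\subseteq\{\la\}\subseteq\Sp(A)$ by (K1). Starting from $\Ker d_0=C_0$,
apply (K2) alternately to
\begin{gather*}
0\to\Img d_{k+1}\to\Ker d_k\to\Phi^j_k(N)\to0,\\
0\to\Ker d_{k+1}\to C_{k+1}\to\Img d_{k+1}\to0.
\end{gather*}
This shows that $\Sp(A,\Img d_{k+1})\subseteq\Sp(A)$ for all $k$.

Now let $W$ be the submodule generated by a non-zero class in $\Phi^j_k(N)$. It
has finite dimension since $\fm^rW=0$. Let $V\subseteq\Ker d_k$ be its preimage.
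Then $V/\Img d_{k+1}=W$, so $\Sp(A,V)\subseteq\Sp(A)$ by (K2).

The subspace $V$ need not be closed, so we give it a new norm. Write
$V=\Img d_{k+1}\oplus F$ with $F$ of finite dimension, use the quotient norm of
$C_{k+1}/\Ker d_{k+1}$ on the first summand, and use any norm on $F$. Then $V$
is a Banach space, and the inclusion $\iota:V\to C_k$ and the projection
$\pi:V\to W$ are bounded. The $A_i$ are bounded on $V$ by the closed graph
theorem. Theorem \ref{t:taylor}, applied to the components $V\to X$ of $\iota$
and to $\pi$, gives
\[
f(A)\,\iota=\iota\,f(A|_V)\qquad\text{and}\qquad\pi\,f(A|_V)=f(A|_W)\,\pi .
\]
Thus $f(A)$ induces $f(A|_W)$ on $W$.

Finally, the calculus of $A|_W$ and the module structure of $W$ are two
homomorphisms $\Ol\to\operatorname{End}(W)$ which agree on polynomials. The
ideal $\fm^r$ is generated by polynomials and is annihilated by the second
homomorphism, hence also by the first. Since $\Ol=\cc[z]+\fm^r$, the two are
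equal.
\end{proof}

In particular $G_j$ acts on $\Phi^j(N)$ as the germ $g_j$. For $j=1,\ldots,m$
the sequence (K3) therefore reads
\begin{equation}\label{eq:lesG}
\cdots\to\Phi^j_{k+1}(N)\xrightarrow{g_j}\Phi^j_{k+1}(N)\to\Phi^{j-1}_{k+1}(N)
\to\Phi^j_k(N)\xrightarrow{g_j}\Phi^j_k(N)\to\cdots.
\end{equation}
The finiteness statements in Theorem \ref{t:main} follow quickly.

\begin{cor}\label{c:local}
There is a graded isomorphism $H(g,X_\la)\cong H(G,X)(\la)$. In particular,
$H(g,X_\la)$ has finite dimension.
\end{cor}

\begin{proof}
Localization is exact, so $H(g,X_\la)$ is the localization of
$H(G,X)=\bigoplus_\mu H(G,X)(\mu)$ at $\fp_\la$. A summand with
$\mu_i\neq\la_i$ is killed by a power of $z_i-\mu_i\notin\fp_\la$, so it
localizes to zero. On the remaining summand every $f\notin\fp_\la$ is already
invertible, since by Propositions \ref{p:start} and \ref{p:action} it acts as a
unit of $\Ol$.
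\end{proof}

\begin{cor}\label{c:finite}
The set $Z(g)$ is finite, and $A-\la$ is Fredholm for every $\la\in Z(g)$.
\end{cor}

\begin{proof}
Let $\la\in Z(g)$. Each $g_j$ kills the module $\cc$, so \eqref{eq:lesG} gives
injections
\[
0\neq H(A-\la,X)=\Phi^m(\cc)\hookrightarrow\Phi^{m-1}(\cc)\hookrightarrow
\cdots\hookrightarrow\Phi^0(\cc).
\]
By Proposition \ref{p:start}, $A-\la$ is Fredholm and $H(G,X)(\la)\neq0$. The
latter can hold for only finitely many $\la$.
\end{proof}

\section{The local index theorem}\label{s:local}

\noindent\emph{In this section $\la\in Z(g)$ and $1\leq j\leq m$.}
\medskip

We examine the passage from $\Phi^{j-1}(N)$ to $\Phi^j$ in two cases: when $g_j$
is injective on $N$, and when it is nilpotent.

\begin{lemma}\label{l:inj}
If $g_j$ is injective on $N$, then $\Phi^{j-1}_{k+1}(N)\cong\Phi^j_k(N/g_jN)$ as
vector spaces, for all $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
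For $0\to N\xrightarrow{g_j}N\to N/g_jN\to0$ the sequence \eqref{eq:lesN} is
\[
\cdots\to\Phi^j_{k+1}(N)\xrightarrow{g_j}\Phi^j_{k+1}(N)\to\Phi^j_k(N/g_jN)
\to\Phi^j_k(N)\xrightarrow{g_j}\Phi^j_k(N)\to\cdots.
\]
Compare this with \eqref{eq:lesG}. Both spaces are extensions of the kernel of
$g_j$ on $\Phi^j_k(N)$ by the cokernel of $g_j$ on $\Phi^j_{k+1}(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iso}]
The first isomorphism in \eqref{eq:chain} is given by Corollary \ref{c:local}
and Proposition \ref{p:start}. The others are given by Lemma \ref{l:inj}, which
applies by (R3). The last term is $H_k(D,X\ot Q^*)$ by definition.
\end{proof}

The second lemma is what allows us to include non-isolated zeroes and the case
$m>n$.

\begin{lemma}\label{l:nil}
If $g_1,\ldots,g_j$ are nilpotent on $N$, then $\Phi^0(N),\ldots,\Phi^j(N)$ have
finite dimension and $\chi(\Phi^{j-1}(N))=0$.
\end{lemma}

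\begin{proof}
By Proposition \ref{p:start} and induction on $j$, we may assume that
$\Phi^0(N),\ldots,\Phi^{j-1}(N)$ have finite dimension. By \eqref{eq:lesG}, the
endomorphism $g_j$ of $\Phi^j(N)$ then has a kernel of finite dimension. As it
is also nilpotent, $\Phi^j(N)$ has finite dimension. Now \eqref{eq:lesG} gives
$\chi(\Phi^{j-1}(N))=\chi(\Phi^j(N))-\chi(\Phi^j(N))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollaries \ref{c:local} and \ref{c:finite}, only the formula remains to be
shown. Put $N_0:=\Ol$, and define successively
\[
\Gamma_j:=\{x\in N_{j-1}\mid g_j^rx=0\text{ for some }r\},\qquad
M_j:=N_{j-1}/\Gamma_j,\qquad N_j:=M_j/g_jM_j .
\]
The germs $g_1,\ldots,g_{j-1}$ kill $N_{j-1}$, $\Gamma_j$ and $M_j$. So
$\Phi^{j-1}$ of each of these modules has finite dimension, by Lemma \ref{l:nil}
or, if $j=1$, by Proposition \ref{p:start}. The germ $g_j$ is nilpotent on the
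finitely generated module $\Gamma_j$ and injective on $M_j$. Hence
\eqref{eq:lesN} and the two lemmas give
\[
\chi(\Phi^{j-1}(N_{j-1}))=\chi(\Phi^{j-1}(\Gamma_j))+\chi(\Phi^{j-1}(M_j))
=-\chi(\Phi^j(N_j)).
\]
Together with Corollary \ref{c:local} and Proposition \ref{p:start}, this yields
\begin{equation}\label{eq:reduce}
\Ind_\la(g(A))=(-1)^{n+1}\chi(\Phi^0(N_0))=(-1)^{n+m+1}\chi(\Phi^m(N_m)).
\end{equation}
By (R2), the module $N_j$ is zero or has Krull dimension at most $n-j$. In
particular $\dim_\cc N_n<\infty$.

If $m>n$, then $g_{n+1}\in\fm$ is nilpotent on $N_n$. Hence $M_{n+1}=0$, so
$N_m=0$ and the local index vanishes.

Let $m=n$. The module $N_n$ has a composition series with $\dim_\cc N_n$ factors
$\cc$, and $\chi(\Phi^n(\cc))=-\Ind(A-\la)$. By \eqref{eq:lesN} and
\eqref{eq:reduce},
\[
\Ind_\la(g(A))=\dim_\cc N_n\cdot\Ind(A-\la).
\]
If $\la$ is interior to $\Sp(A)$, it is an isolated zero of $g$ in $\cc^n$,
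because $Z(g)$ is finite. By (R3) every $\Gamma_j$ is then zero, so that
$N_n=\Ol/(g_1,\ldots,g_n)$ and $\dim_\cc N_n=\deg_\la(g)$. If
$\la\in\partial\Sp(A)$, then $\Ind(A-\la)=0$ by Theorem \ref{t:stable}.
\end{proof}

\section{Applications}\label{s:appl}

The global index theorem played no part in the proof, and we recover it as a
consequence.

\begin{cor}
We have $\Ind(g(A))=\sum_{\la\in Z(g)}\Ind_\la(g(A))$. Hence $\Ind(g(A))=0$ if
$m>n$, while for $m=n$
\[
\Ind(g(A))=\sum_{\la\in Z(g)\cap\Int(\Sp(A))}\deg_\la(g)\cdot\Ind(A-\la).
\]
\end{cor}

\begin{proof}
By Corollary \ref{c:local} it suffices to show that $H(G,X)(\la)=0$ for
$\la\notin Z(g)$. If $\la\in\Sp(A)$, then some $g_j$ is bijective on $X_\la$,
and (K1) applies. If $\la\notin\Sp(A)$, then $\Phi^m(\cc)=0$, and so
$\Phi^0(\cc)=0$ by (K3). By \eqref{eq:lesN} we get $\Phi^0(\Ol/\fm^r)=0$ for all
$r$. Hence $\Phi^0(\Ol)=0$, and Proposition \ref{p:start} applies.
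\end{proof}

The reciprocity formula of \cite[Section 7]{KaNe:TRI} follows as well.

\begin{cor}
Let $B$ be a second commuting $n$-tuple of bounded operators on a Banach space.
Assume that $g$ is holomorphic near $\Sp(A)\cup\Sp(B)$ and that $g(B)$ is also
Fredholm. Then
\[
\sum_{\substack{\mu\in\Sp(B)\\ g(\mu)=0}}\Ind(A-\mu)\cdot\Ind_\mu(g(B))
=\sum_{\substack{\mu\in\Sp(A)\\ g(\mu)=0}}\Ind_\mu(g(A))\cdot\Ind(B-\mu).
\]
\end{cor}

\begin{proof}
All the indices are defined, by Corollary \ref{c:finite}. If $m>n$, the local
indices vanish. If $m=n$, Theorems \ref{t:main} and \ref{t:stable} turn both
sides into the sum of $\deg_\mu(g)\Ind(A-\mu)\Ind(B-\mu)$ over the zeroes $\mu$
which are interior to both spectra. If $m<n$, no zero of $g$ is isolated in
$\cc^n$. By Corollary \ref{c:finite} no zero is then interior to either
spectrum, and both sides vanish by Theorem \ref{t:stable}.
\end{proof}

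\begin{example}
In the situation of Theorem \ref{t:iso}, assume that $H(A-\la,X)$ is
concentrated in a single degree. Using (K2) along a composition series of $Q^*$,
we find that $H(g,X_\la)$ is concentrated in the same degree and has dimension
$\deg_\la(g)\cdot\dim_\cc H(A-\la,X)$. For instance, let $A$ consist of the
coordinate multiplications on the Hardy space of the polydisc, and let $\la$ lie
in the open polydisc. Then $H(A-\la,X)$ is a line in degree zero (see
\cite{Cur:FOD}), so $H(g,X_\la)=H_0(g,X_\la)$ has dimension $\deg_\la(g)$.
\end{example}

\end{document}
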